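\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rema}[Thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sch}{\mathcal S_*(\mathbb D)}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The optimal stability constant for Schur's iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessonov and Gubkin showed that $n$ steps of Schur's algorithm increase the $L^2(r\T)$-distance between two Schur functions by a factor of at most $C(\eta,r)r^{-n}$, where $\eta$ is a lower bound for their Szeg\H{o} products. We prove that the best constant is exactly $\eta^{-(1+r)/(1-r)}$, for all $\eta$ and $r$. The same number is the Lipschitz constant of the map to the whole sequence of recurrence coefficients in the weighted $\ell^2$-norm. We also find the best constant for a single coefficient in every $L^p(r\T)$. Finally, we show that stability holds with the same power of $\eta$ when only one of the two functions is of Szeg\H{o} class, and that this property characterizes the class.
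\end{abstract}

\subjclass[2020]{42C05, 30J99}
\keywords{Schur's algorithm, Szeg\H{o} class, stability, sharp constants}

\maketitle

\section{Introduction}

\subsection{Schur's algorithm}
Let $\D$ be the open unit disk, $\T$ its boundary, and $m$ the normalized Lebesgue measure on $\T$. Denote by $\Sch$ the set of analytic functions $F\colon\D\to\ov\D$ other than finite Blaschke products. The Schur iterates of $F\in\Sch$ are given by
\begin{equation}\label{schur}
F_0=F,\qquad zF_{n+1}=\frac{F_n-F_n(0)}{1-\ov{F_n(0)}F_n},\qquad n\ge0.
\end{equation}
They all lie in $\Sch$. The numbers $F_n(0)$ are the recurrence coefficients of $F$, and every sequence in $\D$ arises in this way from exactly one $F\in\Sch$, see \cite[Section 1.3]{Simon}. Put
$$
\eta_n(F)=\prod_{k=0}^{n-1}(1-|F_k(0)|^2),\qquad \eta(F)=\lim_{n\to\infty}\eta_n(F).
$$
By Szeg\H{o}'s theorem \cite[Section 2.7]{Simon},
\begin{equation}\label{szego}
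\log\eta(F)=\int_\T\log(1-|F|^2)\,dm,
\end{equation}
and $F$ is said to be of Szeg\H{o} class if $\eta(F)>0$. For $r\in(0,1)$, we write $\|f\|_{L^p(r\T)}$ for the norm of $\xi\mapsto f(r\xi)$ in $L^p(m)$. Our starting point is the main result of \cite{BG1}.

\begin{Thm}[Bessonov--Gubkin]\label{tBG}
If $F,G\in\Sch$ and $\min(\eta(F),\eta(G))\ge\eta>0$, then
$$
\|F_n-G_n\|_{L^2(r\T)}\le C(\eta,r)\,r^{-n}\|F-G\|_{L^2(r\T)},\qquad r\in(0,1),\quad n\ge0,
$$
where $\log C(\eta,r)=\bigl(2+\frac1{1-\sqrt{1-\eta}}\bigr)\bigl(\frac4{(1-r)^2}+1\bigr)\log\eta^{-1}$.
\end{Thm}

It is shown in \cite{BG1} that the factor $r^{-n}$ is of the right order. The constant, on the other hand, is huge: its logarithm is comparable to $(1-r)^{-2}\eta^{-1}\log\eta^{-1}$.

\subsection{The optimal constant}
Throughout the paper,
$$
\kappa=\frac{1+r}{1-r}
$$
is the Harnack constant of the circle $r\T$. Here is our main result.

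\begin{Thm}\label{t1}
Let $\eta,r\in(0,1)$. For all $F,G\in\Sch$ with $\min(\eta(F),\eta(G))\ge\eta$ and all $n\ge0$, we have
\begin{equation}\label{main}
\Bigl(\sum_{k=0}^{n-1}r^{2k}|F_k(0)-G_k(0)|^2+r^{2n}\|F_n-G_n\|^2_{L^2(r\T)}\Bigr)^{1/2}
\le\eta^{-\kappa}\|F-G\|_{L^2(r\T)}.
\end{equation}
For every $\eta$ and $r$, this assertion becomes false if $\eta^{-\kappa}$ is replaced by a smaller number, even when one of the two terms on the left is deleted.
\end{Thm}

Thus the best constant in Theorem \ref{tBG} equals $\eta^{-\kappa}$. For $\eta=r=1/2$ it is $8$, whereas $C(1/2,1/2)\ge5\cdot10^{27}$. Letting $n\to\infty$ in \eqref{main}, we also get the sharp inequality
$$
\sum_{k\ge0}r^{2k}|F_k(0)-G_k(0)|^2\le\eta^{-2\kappa}\|F-G\|^2_{L^2(r\T)},
$$
a nonlinear counterpart of Parseval's identity. Theorem \ref{tBG} bounds only the individual terms of this series.

\subsection{A single recurrence coefficient}
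If just one coefficient is to be recovered, the best constant can be found for every $L^p$-norm of the error.

\begin{Thm}\label{t2}
Let $\eta,r\in(0,1)$, $1\le p\le\infty$, and $1/p+1/q=1$. For all $F,G\in\Sch$ with $\min(\eta(F),\eta(G))\ge\eta$ and all $n\ge0$, we have
\begin{equation}\label{single}
|F_n(0)-G_n(0)|\le\bigl\|\eta^{-\frac{1+z}{1-z}}\bigr\|_{L^q(r\T)}\,r^{-n}\|F-G\|_{L^p(r\T)}.
\end{equation}
The constant is the best possible for every $\eta$, $r$ and $p$.
\end{Thm}

\subsection{Arbitrary Schur functions}
A small perturbation of $F$ on $r\T$ can take it out of the Szeg\H{o} class, so it is desirable to assume nothing about $G$. This can be done without changing the exponent $\kappa$.

\begin{Thm}\label{t3}
Let $r\in(0,1)$. For all $F,G\in\Sch$ and all $n\ge0$, we have
\begin{equation}\label{onesided}
\|F_n-G_n\|_{L^2(r\T)}\le(5+4\sqrt\kappa)\,\eta_n(F)^{-\kappa}\,r^{-n}\|F-G\|_{L^2(r\T)}.
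\end{equation}
Moreover, $F\in\Sch$ is of Szeg\H{o} class if and only if there is $C<\infty$ such that
\begin{equation}\label{char}
\|F_n-G_n\|_{L^2(r\T)}\le Cr^{-n}\|F-G\|_{L^2(r\T)}\quad\text{for all } G\in\Sch,\ n\ge0.
\end{equation}
\end{Thm}

By Theorem \ref{t1}, the exponent $\kappa$ in \eqref{onesided} cannot be lowered. The prefactor $5+4\sqrt\kappa$ cannot be replaced by $1$ (Remark \ref{rem}); we do not know its best value.

\subsection{Historical remarks and motivation}
Theorem \ref{tBG} was used in \cite{BG1} to solve the Ablowitz--Ladik equation numerically. To reach accuracy $\eps$ at time $t$, that algorithm works on a window of half-length $5+[4et+\log_2(C(\eta,1/2)/\eps)]$. The constant enters only through Theorem \ref{tBG}, so it can now be replaced by $\eta^{-3}$. The contribution of $\eta$ to the size of the window drops from the order $\eta^{-1}\log\eta^{-1}$ to $3\log_2\eta^{-1}$.

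On the unit circle itself, the map from a function of Szeg\H{o} class to its recurrence coefficients is a homeomorphism in the metric of Sylvester and Winebrenner \cite{SW}, but it need not be uniformly continuous on the sets $\{\eta(F)\ge\eta\}$, see \cite{BG1}. In a later paper \cite{BG2}, Bessonov and Gubkin used Schur's algorithm to prove two-sided estimates for Dirac operators in weighted $L^1$ and Wiener norms, with weights decaying sufficiently fast in terms of the potentials. The propagation of round-off errors is a related but different question, see \cite{BBHS}, and \cite{NY} for the $SU(2)$ setting.

The proof in \cite{BG1} estimates each step of \eqref{schur} separately and multiplies the results. We join $F$ and $G$ by a segment, use the well-known concavity of the integral in \eqref{szego}, and compute the derivative of all $n$ steps at once. The derivative is expressed through products of two Wall polynomials. This is an instance of the classical principle that the inverse scattering transform is linearized by squared eigenfunctions, see Kaup \cite{Kaup}. The formula is obtained in Section \ref{s2}. Inequalities \eqref{main} and \eqref{single} are proved in Sections \ref{s3} and \ref{s4}, their optimality in Section \ref{s5}, and Theorem \ref{t3} in Section \ref{s6}.

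\section{Linearization of Schur's algorithm}\label{s2}

From now on $r\in(0,1)$ is fixed and $\|\cdot\|=\|\cdot\|_{L^2(r\T)}$. We write $f[j]$ for the $j$-th Taylor coefficient of an analytic function $f$, with $f[j]=0$ for $j<0$. So $\|f\|^2=\sum_jr^{2j}|f[j]|^2$.

\subsection{Wall polynomials}
For $F\in\Sch$, set $\alpha_k=F_k(0)$ and $\rho_k=(1-|\alpha_k|^2)^{1/2}$. Relation \eqref{schur} is equivalent to
\begin{equation}\label{back}
F_k=\frac{\alpha_k+zF_{k+1}}{1+\bar\alpha_kzF_{k+1}}.
\end{equation}
Define $A_0=1$, $B_0=0$, and
\begin{equation}\label{AB}
A_{k+1}=\rho_k^{-1}(A_k+\alpha_kB_k),\qquad B_{k+1}=\rho_k^{-1}z(\bar\alpha_kA_k+B_k).
\end{equation}
Up to normalization, shift and reversal, these are the Wall polynomials of $F$, cf.\ \cite[Section 1.3]{Simon}. We have $B_k(0)=0$ and $A_k(0)^2=\eta_k(F)^{-1}$. Also,
\begin{equation}\label{det}
|A_{k+1}|^2-|B_{k+1}/z|^2=|A_k|^2-|B_k|^2,
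\end{equation}
and hence, by induction,
\begin{equation}\label{ge1}
|A_k|^2-|B_k|^2\ge1\quad\text{on }\ov\D.
\end{equation}
In particular, $\log|A_k|^2$ is a nonnegative harmonic function in $\D$. Harnack's inequality gives
\begin{equation}\label{harnack}
\eta_k(F)^{-1/\kappa}\le|A_k|^2\le\eta_k(F)^{-\kappa}\quad\text{on }r\T.
\end{equation}

\subsection{The derivative along a segment}
Given $F,G\in\Sch$, put
$$
h=G-F,\qquad F^s=F+sh,\qquad s\in[0,1].
$$
Then $F^s\in\Sch$. Indeed, if $0<s<1$ and $|F^s|=1$ almost everywhere on $\T$, then $F=G=F^s$ by strict convexity of the disk. Since $w\mapsto\log(1-|w|^2)$ is concave, \eqref{szego} yields
\begin{equation}\label{concave}
\eta(F^s)\ge\min(\eta(F),\eta(G)).
\end{equation}
Induction in \eqref{schur} shows that each map $s\mapsto(F^s)_k$ is continuously differentiable from $[0,1]$ to $H^\infty$.

Until the end of Section \ref{s4}, and again in the proof of \eqref{onesided}, the symbols $\alpha_k,\rho_k,A_k,B_k,\eta_k$ refer to the function $F^s$. We also write
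$$
f_k=(F^s)_k,\qquad h_k=\partial_sf_k,\qquad c_k=h_k(0)=\partial_s\alpha_k.
$$

\begin{Lem}\label{lXYZ}
For every $k\ge0$ we have $h_k=X_k+Y_kf_k+Z_kf_k^2$, where $X_k,Y_k,Z_k\in H^\infty$ have the Taylor coefficients
\begin{align}
X_k[j]&=(A_k^2h)[k+j]+\ov{(B_k^2h)[k-j]},&&j\ge0,\label{X}\\
Y_k[j]&=2(A_kB_kh)[k+j]+2\ov{(A_kB_kh)[k-j]},&&j\ge1,\label{Y}\\
Z_k[j]&=(B_k^2h)[k+j]+\ov{(A_k^2h)[k-j]},&&j\ge1,\label{Z}
\end{align}
and
\begin{equation}\label{zero}
Z_k(0)=0,\qquad Y_k(0)=2\Re\,(A_kB_kh)[k]=-\partial_s\log\eta_k.
\end{equation}
\end{Lem}

\begin{proof}
Fix $k$ and abbreviate $\alpha=\alpha_k$, $\rho=\rho_k$, $c=c_k$, $g=zf_{k+1}$. By \eqref{back}, $f_k(1+\bar\alpha g)=\alpha+g$. Differentiate this identity in $s$, multiply by $1+\bar\alpha g$, and use $(1-\bar\alpha f_k)(1+\bar\alpha g)=\rho^2$. We obtain
\begin{equation}\label{step}
\rho^2zh_{k+1}=(1+\bar\alpha g)^2h_k-c+(\alpha\bar c-\bar\alpha c)g+\bar cg^2.
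\end{equation}
Start with $X_0=h$, $Y_0=Z_0=0$. If $h_k=X_k+Y_kf_k+Z_kf_k^2$, then
$$
(1+\bar\alpha g)^2h_k=X_k(1+\bar\alpha g)^2+Y_k(1+\bar\alpha g)(\alpha+g)+Z_k(\alpha+g)^2.
$$
Collecting the powers of $g$ in \eqref{step}, we get the required representation of $h_{k+1}$ with
\begin{equation}\label{rec}
\begin{aligned}
\rho^2zX_{k+1}&=X_k+\alpha Y_k+\alpha^2Z_k-c,\\
\rho^2Y_{k+1}&=2\bar\alpha X_k+(1+|\alpha|^2)Y_k+2\alpha Z_k+\alpha\bar c-\bar\alpha c,\\
\rho^2z^{-1}Z_{k+1}&=\bar\alpha^2X_k+\bar\alpha Y_k+Z_k+\bar c.
\end{aligned}
\end{equation}
The right-hand side of the first line vanishes at $0$ because $c=h_k(0)$. So the new functions belong to $H^\infty$, and $Z_{k+1}(0)=0$. In particular, for every $k$,
\begin{equation}\label{ck}
c_k=X_k(0)+\alpha_kY_k(0).
\end{equation}
At $z=0$, the second line of \eqref{rec} now gives $Y_{k+1}(0)=Y_k(0)+2\rho^{-2}\Re(\bar\alpha c)$. Therefore $Y_k(0)=-\partial_s\log\eta_k$.

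Consider the functions $U_k=X_k+\ov{Z_k}$ and $V_k=Y_k+\ov{Y_k}$ on $\T$. In their recursion the number $c$ cancels:
\begin{equation}\label{UV}
\rho^2zU_{k+1}=U_k+\alpha V_k+\alpha^2\ov{U_k},\qquad
\rho^2V_{k+1}=2\bar\alpha U_k+(1+|\alpha|^2)V_k+2\alpha\ov{U_k}.
\end{equation}
By \eqref{AB}, the triples $z^{-k}h\cdot(A_k^2,\,2A_kB_k,\,B_k^2)$ satisfy \eqref{rec} with $c$ replaced by $0$, and they also start from $(h,0,0)$. They therefore produce the same solution of \eqref{UV}. That is, almost everywhere on $\T$,
$$
X_k+\ov{Z_k}=z^{-k}A_k^2h+\ov{z^{-k}B_k^2h},\qquad
Y_k+\ov{Y_k}=2z^{-k}A_kB_kh+\ov{2z^{-k}A_kB_kh}.
$$
It remains to compare Fourier coefficients, recalling that $Z_k(0)=0$ and that $Y_k(0)$ is real.
\end{proof}

\section{Estimates for the majorants. Proof of the inequality in Theorem \ref{t1}}\label{s3}

Put $t_k=|\alpha_k|$, and let $A_k^+$, $B_k^+$ be the polynomials \eqref{AB} built from $\{t_k\}$ in place of $\{\alpha_k\}$. We say that $\psi$ majorizes $\varphi$ if $|\varphi[j]|\le\psi[j]$ for all $j$. By induction, $A_k^+$ majorizes $A_k$ and $B_k^+$ majorizes $B_k$. Introduce the numbers
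\begin{gather*}
a_k=A_k^+(r),\qquad b_k=B_k^+(r),\qquad K_k=\eta_k^{-\kappa},\qquad W_k=K_k-a_k^2,\\
d_k=a_{k+1}^2-a_k^2=\rho_k^{-2}(t_k^2a_k^2+2t_ka_kb_k+t_k^2b_k^2),\qquad
e_k=\sum_{j=0}^{k-1}r^{4(k-j)}d_j.
\end{gather*}
The sequences $\{a_k\}$, $\{K_k\}$ are nondecreasing, and $|A_k|\le a_k$, $|B_k|\le b_k$ on $r\T$.

The leading term in our estimate of the derivative will be $a_n^2$. By \eqref{harnack}, it does not exceed $K_n$. To lose nothing in the constant, we have to control the remaining terms by the defect $W_n$ in Harnack's inequality. This is the purpose of the next lemma.

\begin{Lem}\label{lW}
For all $k\ge0$, we have $b_k^2\le rW_k$, $\;r^2W_k\le W_{k+1}$, and $e_k\le\frac23r^2W_k$.
\end{Lem}

\begin{proof}
Note that $b_0=W_0=e_0=0$. Assume that $b_k^2\le rW_k$ for some $k$; in particular, $W_k\ge0$. Set $x=t_k^2/\rho_k^2$, so that $\rho_k^{-2}=1+x$. By Bernoulli's inequality,
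$$
K_{k+1}-K_k=\bigl((1+x)^\kappa-1\bigr)K_k\ge\kappa xK_k.
$$
For $\mu\ge r$ we have $2t_ka_kb_k\le\mu t_k^2a_k^2+b_k^2/\mu$ and $a_k^2+b_k^2/\mu\le K_k$. Hence
$$
d_k\le(1+\mu)x\Bigl(a_k^2+\frac{b_k^2}\mu\Bigr)+\frac{b_k^2}\mu
\le\frac{1+\mu}\kappa(K_{k+1}-K_k)+\frac r\mu W_k.
$$
Substitute $K_{k+1}-K_k=W_{k+1}-W_k+d_k$ and $\mu=\theta r/(1-r)$, where $\theta\ge1-r$. This gives
\begin{equation}\label{theta}
W_{k+1}\ge\Bigl(1-\frac{1-r^2}{\theta(1-r+\theta r)}\Bigr)W_k+\Bigl(\frac{1+r}{1-r+\theta r}-1\Bigr)d_k.
\end{equation}
For $\theta=1$ we get $W_{k+1}\ge r^2W_k+rd_k$. Since $b_{k+1}^2=r^2(b_k^2+d_k)$ by \eqref{det}, it follows that $b_{k+1}^2\le rW_{k+1}$. By induction, the first two assertions and \eqref{theta} hold for all $k$.

Now take $\theta=1-r^2/4$. Then $1-r+\theta r=1-r^3/4$, and
$$
\theta\Bigl(1-\frac{r^3}4\Bigr)\ge1-\frac{r^2}2\ge\frac1{1+r^2},\qquad
\frac{1+r}{1-r^3/4}-1=\frac{4r+r^3}{4-r^3}\ge\frac32r^2.
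$$
The last inequality is equivalent to $8+2r^2+3r^4\ge12r$, which follows from $1+r^2\ge2r$ and $3+r^4\ge4r$. So \eqref{theta} implies $W_{k+1}\ge r^4W_k+\frac32r^2d_k$. Since $e_{k+1}=r^4(e_k+d_k)$, the third assertion follows by induction.
\end{proof}

\begin{Lem}\label{lXi}
The function $\Xi_n=\sum_{k<n}c_kz^k+z^nX_n$ satisfies $\|\Xi_n\|\le(a_n^2+\frac13W_n)\|h\|$.
\end{Lem}

\begin{proof}
We have $\Xi_n=h+\sum_{k<n}\Delta_k$, where $\Delta_k=z^k(c_k+zX_{k+1}-X_k)$. Clearly, $\Delta_k[l]=0$ for $l<k$. From \eqref{ck}, \eqref{zero} and \eqref{X} we find
\begin{align*}
\Delta_k[k]&=2\alpha_k\Re\,(A_kB_kh)[k],\\
\Delta_k[k+j]&=\bigl((A_{k+1}^2-A_k^2)h\bigr)[k+j]+\ov{\bigl((z^{-2}B_{k+1}^2-B_k^2)h\bigr)[k-j]},\qquad j\ge1.
\end{align*}
Each of the three polynomials $2\alpha_kA_kB_k$,
\begin{align*}
A_{k+1}^2-A_k^2&=\rho_k^{-2}(t_k^2A_k^2+2\alpha_kA_kB_k+\alpha_k^2B_k^2),\\
z^{-2}B_{k+1}^2-B_k^2&=\rho_k^{-2}(\bar\alpha_k^2A_k^2+2\bar\alpha_kA_kB_k+t_k^2B_k^2)
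\end{align*}
is majorized by $D_k=(A_{k+1}^+)^2-(A_k^+)^2$, and $\max_{r\T}|D_k|=D_k(r)=d_k$. Put $H=\sum_j|h[j]|z^j$ and $v_k(l)=r^l(D_kH)[l]$, $l\in\Z$. Then $\sum_lv_k(l)^2=\|D_kH\|^2\le d_k^2\|h\|^2$, and
$$
r^k|\Delta_k[k]|\le v_k(k),\qquad
r^{k+j}|\Delta_k[k+j]|\le v_k(k+j)+r^{2j}v_k(k-j),\quad j\ge1.
$$
Take numbers $\phi_l\ge0$, $l\ge0$, with $\sum_l\phi_l^2=1$. Every $v_k(l)$ occurs only once in the last display, so the Cauchy--Schwarz inequality yields
$$
\sum_l\phi_lr^l|\Delta_k[l]|\le d_kN_k\|h\|,\qquad
N_k^2=\sum_{l\ge k}\phi_l^2+\sum_{l>k}r^{4(l-k)}\phi_l^2.
$$
Using $N_k\le(1+N_k^2)/2$ and $\sum_{k<n}d_k=a_n^2-1$, we get
\begin{equation}\label{pair}
\sum_l\phi_lr^l|\Xi_n[l]|\le\frac12\Bigl(a_n^2+1+\sum_{k<n}d_kN_k^2\Bigr)\|h\|.
\end{equation}
Changing the order of summation, we see that
$$
1+\sum_{k<n}d_kN_k^2=\sum_l\phi_l^2\sigma_l,\qquad
\sigma_l=\begin{cases}a_{l+1}^2+e_l,&l<n,\\ a_n^2+r^{4(l-n)}e_n,&l\ge n.\end{cases}
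$$
By Lemma \ref{lW}, $e_l\le\frac23W_{l+1}$ and $e_n\le\frac23W_n$. Hence, with $j=\min(l+1,n)$,
$$
\sigma_l\le a_j^2+\tfrac23W_j=\tfrac13a_j^2+\tfrac23K_j\le\tfrac13a_n^2+\tfrac23K_n=a_n^2+\tfrac23W_n.
$$
Insert this into \eqref{pair} and take the supremum over $\{\phi_l\}$.
\end{proof}

\begin{Prop}\label{pD}
Let $M=\max_{r\T}|f_n|$. Then
$$
\Bigl\|\sum_{k<n}c_kz^k+z^nh_n\Bigr\|\le\eta_n^{-\kappa}(1+4rM^2)\|h\|.
$$
\end{Prop}

\begin{proof}
The function on the left equals $\Xi_n+z^nY_nf_n+z^nZ_nf_n^2$. Put $y_l=2r^l|(A_nB_nh)[l]|$. By \eqref{Y} and \eqref{zero}, we have $r^n|Y_n(0)|\le y_n$ and $r^{n+j}|Y_n[j]|\le y_{n+j}+y_{n-j}$ for $j\ge1$. Therefore
$$
\|z^nY_n\|\le2\sqrt2\,\|A_nB_nh\|\le2\sqrt2\,a_nb_n\|h\|.
$$
From \eqref{Z} and the bound $b_n^2\le rW_n$ we get
$$
\|z^nZ_n\|\le\|B_n^2h\|+r^2\|A_n^2h\|\le(b_n^2+r^2a_n^2)\|h\|\le rK_n\|h\|.
$$
The same bound gives
$$
2\sqrt2\,a_nb_nM\le2\sqrt{2rW_n}\,a_nM\le\tfrac23W_n+3ra_n^2M^2\le\tfrac23W_n+3rK_nM^2.
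$$
Together with Lemma \ref{lXi}, this shows that the norm in question is at most
$$
\bigl(a_n^2+\tfrac13W_n+\tfrac23W_n+3rK_nM^2+rK_nM^2\bigr)\|h\|=K_n(1+4rM^2)\|h\|,
$$
as claimed.
\end{proof}

\noindent{\bf Proof of \eqref{main}.}
For $u,v\in\D$ we have
\begin{equation}\label{mob}
\Bigl|\frac{u+v}{1+\bar uv}\Bigr|\le\frac{|u|+|v|}{1+|u||v|}\le|u|+|v|.
\end{equation}
So \eqref{back} gives $|f_k|\le t_k+r|f_{k+1}|$ on $r\T$, whence $M\le\sum_{j\ge0}r^jt_{n+j}$. By the Cauchy--Schwarz inequality and the bound $4r\le(1+r)^2$,
$$
1+4rM^2\le1+\frac{4r}{1-r^2}\sum_{k\ge n}t_k^2\le\exp\Bigl(\kappa\sum_{k\ge n}t_k^2\Bigr)\le\prod_{k\ge n}(1-t_k^2)^{-\kappa}.
$$
Consider $\Theta(s)=\sum_{k<n}\alpha_kz^k+z^nf_n$. Proposition \ref{pD} and \eqref{concave} now imply
$$
\|\partial_s\Theta(s)\|\le\eta(F^s)^{-\kappa}\|h\|\le\eta^{-\kappa}\|h\|,\qquad s\in[0,1].
$$
The left-hand side of \eqref{main} is $\|\Theta(1)-\Theta(0)\|$, so integration in $s$ finishes the proof. \qed

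\section{A single coefficient. Proof of the inequality in Theorem \ref{t2}}\label{s4}

By \eqref{ck} and Lemma \ref{lXYZ},
$$
c_n=(A_n^2h)[n]+\ov{(B_n^2h)[n]}+2\alpha_n\Re\,(A_nB_nh)[n].
$$
Choose $\lambda\in\T$ with $\bar\lambda c_n=|c_n|$, and define $\gamma\in(0,\pi)$ by $\cos\gamma=\Re(\bar\lambda\alpha_n)$. Note that $\sin\gamma\ge\rho_n$. Put
$$
\Phi_\pm=A_n+e^{\pm i\gamma}\lambda B_n,\qquad
\Phi=\Phi_+\Phi_-=A_n^2+2\lambda A_nB_n\cos\gamma+\lambda^2B_n^2.
$$
Taking the real part of $\bar\lambda c_n$ and applying H\"older's inequality, we obtain
\begin{equation}\label{holder}
|c_n|=\Re\bigl(\bar\lambda(\Phi h)[n]\bigr)\le r^{-n}\|\Phi\|_{L^q(r\T)}\|h\|_{L^p(r\T)}.
\end{equation}
By \eqref{ge1}, everywhere in $\ov\D$ we have
$$
|\Phi|\ge\bigl|\Im\bigl(e^{-i\gamma}\Phi_+\ov{\Phi_-}\bigr)\bigr|=(|A_n|^2-|B_n|^2)\sin\gamma\ge\rho_n.
$$
Thus $u=\log(|\Phi|/\rho_n)$ is a nonnegative harmonic function in $\D$. In view of \eqref{concave},
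$$
u(0)=-\log(\eta_n\rho_n)\le-\log\eta_{n+1}\le\log\eta^{-1}.
$$
Write $u(z)=u(0)\int_\T P(z,\xi)\,d\nu(\xi)$, where $P(z,\xi)=\Re\frac{\xi+z}{\xi-z}$ and $\nu$ is a probability measure. Jensen's inequality gives
$$
|\Phi(z)|\le e^{u(z)}\le\int_\T\eta^{-P(z,\xi)}\,d\nu(\xi).
$$
The norm of $\eta^{-P(\cdot,\xi)}$ in $L^q(r\T)$ does not depend on $\xi$. By Minkowski's inequality, $\|\Phi\|_{L^q(r\T)}\le\|\eta^{-\frac{1+z}{1-z}}\|_{L^q(r\T)}$. Since $G_n(0)-F_n(0)=\int_0^1c_n\,ds$, estimate \eqref{single} follows from \eqref{holder}. \qed

\section{Test functions. Optimality in Theorems \ref{t1} and \ref{t2}}\label{s5}

We begin with a standard identity.

\begin{Lem}\label{lsame}
Let $F,G\in\Sch$ satisfy $F_k(0)=G_k(0)=\alpha_k$ for $k<n$, and let $A_n$, $B_n$ be given by \eqref{AB}. Then
$$
z^n(F_n-G_n)=(A_n+B_nF_n)(A_n+B_nG_n)(F-G).
$$
\end{Lem}

\begin{proof}
For $k<n$, relations \eqref{back} and \eqref{AB} give
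\begin{gather*}
F_k-G_k=\frac{\rho_k^2z(F_{k+1}-G_{k+1})}{(1+\bar\alpha_kzF_{k+1})(1+\bar\alpha_kzG_{k+1})},\\
A_{k+1}+B_{k+1}F_{k+1}=\rho_k^{-1}(1+\bar\alpha_kzF_{k+1})(A_k+B_kF_k).
\end{gather*}
The second identity holds for $G$ as well, and the lemma follows by induction.
\end{proof}

Fix $\tilde\eta\in(\eta,1)$. For $N\ge1$, define $t=t(N)>0$ by $(1-t^2)^N=\tilde\eta$. In the rest of this section, $F$ is the Schur function whose first $N$ recurrence coefficients equal $t$ and whose other coefficients vanish, and $A_k$, $B_k$ are its polynomials. Thus $\eta(F)=\tilde\eta$ and $F_N=0$.

\begin{Lem}\label{llim}
As $N\to\infty$, we have $A_N^2\to\tilde\eta^{-\frac{1+z}{1-z}}$ uniformly on $r\T$.
\end{Lem}

\begin{proof}
The functions $\beta_k=B_k/A_k$ satisfy $\beta_0=0$ and $\beta_{k+1}=z(t+\beta_k)/(1+t\beta_k)$ for $k<N$. By \eqref{ge1} and \eqref{mob}, $|\beta_k|\le rt/(1-r)$ on $r\T$. Hence $\beta_{k+1}=z(t+\beta_k)+O(t^3)$, and
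$$
\beta_k=t\,\frac{z-z^{k+1}}{1-z}+O(t^3)\quad\text{on }r\T,
$$
with constants depending only on $r$. Consequently,
$$
A_N^2=\tilde\eta^{-1}\prod_{k<N}(1+t\beta_k)^2=\tilde\eta^{-1}\exp\Bigl(Nt^2\frac{2z}{1-z}+O(t^2+Nt^4)\Bigr).
$$
It remains to note that $Nt^2\to\log\tilde\eta^{-1}$.
\end{proof}

Take a polynomial $\psi$, put $g=A_N^2\psi$, and let $\eps>0$ be small. Define $G\in\Sch$ by $G_k(0)=t$ for $k<N$ and $G_N=\eps g$. By \eqref{szego}, $\eta(G)=\tilde\eta\,\eta(\eps g)\ge\eta$ for small $\eps$. Lemma \ref{lsame} and \eqref{schur} show that, as $\eps\to0$,
$$
G-F=\eps z^N\psi+O(\eps^2)\ \text{ on }r\T,\qquad
G_{N+j}(0)-F_{N+j}(0)=\eps g[j]+O(\eps^3)
$$
for each fixed $j\ge0$.

\medskip

\noindent{\bf Optimality in Theorem \ref{t1}.}
Suppose that \eqref{main}, with one of the two terms deleted, holds with a constant $C$ in place of $\eta^{-\kappa}$. Apply it to the pair $F$, $G$, divide by $\eps r^N$, and let $\eps\to0$. If the second term is kept, we use $n=N$. If the first one is kept, we use an arbitrary $n>N$ and then let $n\to\infty$. In both cases we arrive at
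$$
\|A_N^2\psi\|\le C\|\psi\|\quad\text{for every polynomial }\psi.
$$
Iteration gives $\|A_N^{2j}\|^{1/j}\le C$ for all $j\ge1$, so $\max_{r\T}|A_N^2|\le C$. By Lemma \ref{llim}, $C\ge\tilde\eta^{-\kappa}$. Now let $\tilde\eta\to\eta$. \qed

\medskip

\noindent{\bf Optimality in Theorem \ref{t2}.}
Suppose that \eqref{single} holds with a constant $C$. Taking $n=N+j$ and letting $\eps\to0$, we get $r^j|(A_N^2\psi)[j]|\le C\|\psi\|_{L^p(r\T)}$. In other words,
$$
\Bigl|\int_\T A_N^2(r\xi)T(\xi)\,dm(\xi)\Bigr|\le C\|T\|_{L^p(m)},\qquad T(\xi)=\xi^{-j}\psi(r\xi).
$$
Here $T$ is an arbitrary trigonometric polynomial, so $C\ge\|A_N^2\|_{L^q(r\T)}$ by duality. Apply Lemma \ref{llim} and let $\tilde\eta\to\eta$. \qed

\section{Arbitrary Schur functions. Proof of Theorem \ref{t3}}\label{s6}

We return to the segment $F^s$ and the notation of Sections \ref{s2} and \ref{s3}. Put $\delta=r^{-n}\|F-G\|$. The following lemma replaces \eqref{concave}.

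\begin{Lem}\label{leta}
For all $F,G\in\Sch$, the function $\omega(s)=\eta_n(F^s)^\kappa$ satisfies $|\omega'(s)|\le2\sqrt\kappa\,\delta$ on $[0,1]$.
\end{Lem}

\begin{proof}
By \eqref{zero} and the Cauchy--Schwarz inequality,
$$
|\omega'|=\kappa\omega|Y_n(0)|\le2\kappa\omega\|A_nB_n\|\,\delta.
$$
So it suffices to check that $\|A_nB_n\|^2\le\kappa^{-1}\omega^{-2}$. Let $L=\log\eta_n^{-1}$. If $L=0$, then $B_n=0$, so assume that $L>0$. The function $u=\log|A_n|^2$ has mean value $L$ on $r\T$, and $0\le u\le\kappa L$ there by \eqref{harnack}. The function $x\mapsto e^{2x}-e^x$ is convex on $[0,\infty)$ and vanishes at $0$. Using \eqref{ge1}, we get
$$
|A_nB_n|^2\le e^{2u}-e^u\le\frac u{\kappa L}\,e^{2\kappa L}=\frac u{\kappa L}\,\omega^{-2}\quad\text{on }r\T.
$$
Integration gives the required bound.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t3}.}
Since $M\le1$, Proposition \ref{pD} implies $\|h_n\|\le5\delta/\omega(s)$. By Lemma \ref{leta}, $\omega(s)\ge\omega(0)-2\sqrt\kappa\,\delta$. Integrating in $s$, we obtain
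$$
\bigl(\omega(0)-2\sqrt\kappa\,\delta\bigr)\|F_n-G_n\|\le5\delta;
$$
this is trivially true if the first factor is not positive. As $\|F_n-G_n\|\le2$, it follows that $\omega(0)\|F_n-G_n\|\le(5+4\sqrt\kappa)\delta$, which is \eqref{onesided}.

If $F$ is of Szeg\H{o} class, then \eqref{char} follows from \eqref{onesided} because $\eta_n(F)\ge\eta(F)>0$. Conversely, assume \eqref{char}. Given $n$, choose any $G\ne F$ in $\Sch$ with the same first $n$ recurrence coefficients as $F$, and let $A_n$, $B_n$ be their common polynomials. By \eqref{ge1} and the Schwarz lemma, $|B_n|\le r|A_n|$ on $r\T$. Lemma \ref{lsame} and \eqref{harnack} then give
$$
r^n|F_n-G_n|\ge(1-r)^2|A_n|^2|F-G|\ge(1-r)^2\eta_n(F)^{-1/\kappa}|F-G|\quad\text{on }r\T.
$$
Hence $C\ge(1-r)^2\eta_n(F)^{-1/\kappa}$ for all $n$, and therefore $\eta(F)>0$. \qed

\begin{Rema}\label{rem}
Take $F=0$, $g=(z+z^2)/2$, and $G=(\eps+g)/(1+\eps g)$ with a small $\eps>0$. Then $zG_1=g$ and $G=g+\eps(1-g^2)+O(\eps^2)$, so
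$$
\|G\|^2=\|g\|^2-\eps r^4/4+O(\eps^2)<r^2\|G_1\|^2.
$$
Since $\eta(F)=1$, some prefactor larger than $1$ is needed in \eqref{onesided}. In particular, the assumption on $G$ in Theorem \ref{t1} cannot simply be omitted.
\end{Rema}

\end{document}
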